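\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Curves represented by polynomials]{The curves whose Eynard-Orantin invariants are represented by polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury and Scott showed that on a rational curve with $x=z+1/z$ the Taylor coefficients of the Eynard-Orantin invariants are quasi-polynomials in the squares of the exponents. We find all curves with this property, allowing any genus, any degree and any local coordinate. They are the curves on which $x$ has at most two critical values, and one invariant is enough to recognise them. We also prove the conjecture of Norbury and Scott that the genus zero coefficients for $y=z^m/m$ are integers.
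\end{abstract}

\maketitle

\section{Introduction}

Eynard and Orantin \cite{EO} attach multidifferentials $\omega^g_n$ to a compact connected Riemann surface $C$ carrying two functions $x$ and $y$. Here $x$ is meromorphic, $dx$ has at least one zero, and all its zeros are simple. We call these zeros the {\em branch points}, and the values of $x$ at them the {\em critical values}. Poles of $x$ may have any order and are not counted as branch points. The function $y$ is analytic near the branch points, and $dy$ does not vanish at them.

Let $z$ be any local coordinate centred at a point $o\in C$ which is not a branch point. For $2g-2+n>0$ define numbers $N^g_n$ by
\begin{equation}\label{eq:expand}
\omega^g_n=d_1\cdots d_n\sum_{b_i>0}N^g_n(b_1,\dots,b_n)\,z_1^{b_1}\cdots z_n^{b_n}.
\end{equation}
A {\em quasi-polynomial} is a function given by a polynomial on each residue class of $(b_1,\dots,b_n)$ modulo some integer. It is a {\em quasi-polynomial in the $b_i^2$} if these are polynomials in the $b_i^2$, and its degree is then the total degree in the $b_i^2$.

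Norbury and Scott \cite{NS} proved that if $C=\bp^1$ and $x=a+c(z+1/z)$, then $N^g_n$ is a quasi-polynomial in the $b_i^2$ of degree $3g-3+n$. For $y=z$ it counts lattice points in the moduli space of curves \cite{Nor}. Their theorem has since been applied to the Gromov-Witten invariants of $\bp^1$ \cite{NS2}, to maps with tight boundaries \cite{BGM} and to one-cut matrix models \cite{GMM}, always for this same function $x$. For other curves there are polynomiality results, for instance for Hurwitz numbers \cite{KLS}, but these allow a non-polynomial factor in each variable. The aim of this paper is to find exactly when the conclusion of Norbury and Scott holds, with no such factor.

\begin{theorem}\label{th:main}
Suppose $x$ has at most two critical values. Then $C$ is rational, and there is a local coordinate $z$ at a pole of $x$ such that
\[x=a+c(z^r+z^{-r})\]
and one of the following holds.
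\begin{itemize}
\item[(D)] $r\geq1$ and $z$ is a global coordinate on $C$.
\item[(T)] $r\geq2$ and $z+1/z$ is a global coordinate on $C$.
\end{itemize}
For every $y$ and all $2g-2+n>0$, $N^g_n$ is a quasi-polynomial in the $b_i^2$ of degree $3g-3+n$, with period $2r$ in each variable.
\end{theorem}

The theorem of \cite{NS} is case (D) with $r=1$. In case (T), $x$ is a Chebyshev polynomial in the global coordinate. Write $\langle\tau_\beta\rangle=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{\beta_1}\cdots\psi_n^{\beta_n}$, $\beta!=\prod\beta_i!$ and $y'=dy/dz$.

\begin{theorem}\label{th:inter}
In Theorem~\ref{th:main}, the coefficient of $\prod b_i^{2\beta_i}$ for $|\beta|=3g-3+n$ is the periodic function
\[v_\beta=\frac{\langle\tau_\beta\rangle}{2^{3g-3+n}\beta!}\sum_\zeta\frac{\chi_\zeta(b_1)\cdots\chi_\zeta(b_n)}{\big(2cr^2\zeta^{r+1}y'(\zeta)\big)^{2g-2+n}}.\]
In case {\rm(D)} the sum is over $\zeta^{2r}=1$, and $\chi_\zeta(b)=\zeta^{-b}$. In case {\rm(T)} it is over those $\zeta$ with positive imaginary part, and $\chi_\zeta(b)=\zeta^{-b}-\zeta^b$.
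\end{theorem}

These two theorems hold because every local involution of $x$ is a reflection in $\ln z$. This is the symmetry used in \cite{NS}. It also underlies the formulae for curves with $x=\cos\theta$ in string theory \cite{CEMR,CER}, where Chebyshev curves are familiar too \cite{Art}. Our main result is the converse.

\begin{theorem}\label{th:conv}
For a curve of any genus the following are equivalent.
\begin{itemize}
\item[(i)] $x$ has at most two critical values.
\item[(ii)] In some local coordinate, every $N^g_n$ is a quasi-polynomial in the $b_i^2$ of degree $3g-3+n$.
\item[(iii)] In some local coordinate, every $N^0_n$ is a quasi-polynomial in the $b_i^2$, of any degree.
\item[(iv)] In some local coordinate, and for one pair $(g,n)$ with $n\geq2$ and $3g-3+n\geq6$, $N^g_n$ is a quasi-polynomial in the $b_i^2$ of degree at most $3g-3+n$.
\end{itemize}
\end{theorem}

So the class of curves in Theorem~\ref{th:main} cannot be enlarged. Outside it, $N^0_9$ already fails the conclusion, whatever the genus of $C$, the degree of $x$, the function $y$ and the coordinate.

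The invariants also make sense when only $dx$ is meromorphic, as for the curves of Hurwitz theory and mirror symmetry.

\begin{theorem}\label{th:log}
Let $dx$ be any meromorphic differential with simple zeros, and at least one zero. Then {\rm(ii)} and {\rm(iii)} are each equivalent to the following. For some constant $c$, either $dx=dX$ or $dx=c\,dX/X$, where $X$ is a meromorphic function such that $dX$ has simple zeros and $X$ has at most two critical values.
\end{theorem}

If we ask only for quasi-polynomials in the $b_i$, the condition becomes arithmetic.

\begin{theorem}\label{th:plain}
Suppose there are at least three branch points. All $N^g_n$ are quasi-polynomials if and only if $z$ is a local inverse of a holomorphic map $f:\bp^1\to C$ under which every preimage of a branch point is a root of unity. In that case $C$ is rational and the branch points lie on a circle. Moreover:
\begin{itemize}
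\item[(a)] if $o$ is not on this circle, then the branch points are roots of unity in some global coordinate vanishing at $o$;
\item[(b)] if there are at least $26$ branch points, then $z$ or $z+\epsilon/z$ is a global coordinate, for some root of unity $\epsilon$.
\end{itemize}
\end{theorem}

We do not know the best constants in Theorem~\ref{th:conv}(iv) and Theorem~\ref{th:plain}(b). Examples show that $6$ cannot be replaced by $1$, nor $26$ by $7$.

The last theorem concerns the values of the quasi-polynomials.

\begin{theorem}\label{th:int}
Let $x=(z^r+z^{-r})/r$ on $\bp^1$, and let $R$ be a subring of $\bc$. If $y'(z)$ lies in $R[z,z^{-1}]$ and is invertible modulo $z^{2r}-1$ in that ring, then $N^0_n(b_1,\dots,b_n)\in R$ for all $n\geq3$ and all $b_i>0$.
\end{theorem}

\begin{cor}\label{cor:int}
For $x=(z^r+z^{-r})/r$ and $y=z^m/m$ or $y=\ln z$, all genus zero coefficients $N^0_n(b_1,\dots,b_n)$ are integers.
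\end{cor}

For $r=1$ and $m>1$ this was conjectured in \cite[\S5.3]{NS}.

Section~\ref{sec:EO} recalls the invariants and describes the curves with two critical values. Theorems~\ref{th:main} to \ref{th:plain} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{th:int} in Section~\ref{sec:int}. The examples are in Section~\ref{sec:ex}.

\section{Eynard-Orantin invariants}\label{sec:EO}

Let $A$ be the set of branch points. At each $\alpha\in A$ choose a local coordinate $s$ with $x=x(\alpha)+s^2/2$, and write $p\mapsto\hat p$ for the involution $s\mapsto-s$. Let $\omega^0_2=B$ be a normalised fundamental bidifferential on $C$. On $\bp^1$ it is $dz\,dw/(z-w)^2$. With the signs of \cite{NS}, and $S=\{1,\dots,n\}$, the recursion is
\[\omega^g_{n+1}(p_0,p_S)=\sum_{\alpha\in A}\Res_{p=\alpha}K(p_0,p)\Big[\omega^{g-1}_{n+2}(p,\hat p,p_S)+\sum\omega^{g_1}_{|I|+1}(p,p_I)\,\omega^{g_2}_{|J|+1}(\hat p,p_J)\Big].\]
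The inner sum is over $g_1+g_2=g$ and $I\sqcup J=S$, omitting terms that contain $\omega^0_1$, and
\[K(p_0,p)=\frac{-\int_{\hat p}^pB(p_0,\cdot)}{2\big(y(p)-y(\hat p)\big)dx(p)}.\]

Let $\xi_{\alpha,j}$ be the normalised differential whose only pole is at $\alpha$, with principal part $(2j+1)!!\,s^{-2j-2}ds$. We use the following part of the expression for $\omega^g_n$ as a sum over stable graphs. It needs only $dx$ to be globally defined.

\begin{prop}[{\cite[\S4]{Eyn}, \cite[\S3]{DOSS}}]\label{prop:str}
For $2g-2+n>0$, $\omega^g_n$ is a linear combination of products $\prod_i\xi_{\alpha_i,\beta_i}(p_i)$ with $|\beta|\leq3g-3+n$. The terms with $|\beta|=3g-3+n$ are
\[\sum_{\alpha\in A}\Big(\frac{dy}{ds}(\alpha)\Big)^{2-2g-n}\sum_{|\beta|=3g-3+n}\langle\tau_\beta\rangle\prod_{i=1}^n\xi_{\alpha,\beta_i}(p_i).\]
\end{prop}

We also use that $\langle\tau_\beta\rangle=1/(24^gg!)\neq0$ for $\beta=(3g-3+n,0,\dots,0)$.

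Near a root of unity $\zeta$ we work in the coordinate $\theta=\ln(z/\zeta)$. Put
\[\eta_{\zeta,j}=d\sum_{b>0}\zeta^{-b}b^jz^b=d\Big(z\frac{d}{dz}\Big)^j\frac{z}{\zeta-z}.\]
Since $z/(\zeta-z)=-1/\theta+O(1)$, the only pole of $\eta_{\zeta,j}$ on $\bp^1$ is at $\zeta$, with principal part $(-1)^j(j+1)!\,\theta^{-j-2}d\theta$. The functions $\zeta^{-b}b^j$ form a basis of the quasi-polynomials in $b$, and a differential on $\bp^1$ is determined by its principal parts. This proves the following.

\begin{lemma}\label{lem:dict}
$N(b)$ is a quasi-polynomial if and only if $d\sum_{b>0}N(b)z^b$ is a rational differential with no residues, all of whose poles are roots of unity. Its degree in $b$ is at most $j$ if and only if the poles have order at most $j+2$. It is a quasi-polynomial in $b^2$ if and only if every principal part is an even function of $\theta$ times $d\theta$.
\end{lemma}

\subsection{Curves with two critical values}
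Define the polynomial $T_r$ by $T_r(z+1/z)=z^r+z^{-r}$. The next lemma is classical.

\begin{lemma}\label{lem:two}
If $x$ has at most two critical values, then $C$ has a global coordinate $t$ in which $x=a+c(t^r+t^{-r})$ with $r\geq1$, or $x=a+cT_r(t)$ with $r\geq2$.
\end{lemma}

\begin{proof}
After an affine change of $x$ the critical values lie in $\{\pm2\}$. The monodromies around $\pm2$ are two involutions which together act transitively on the sheets. Join two sheets by an edge labelled $\pm$ when the corresponding involution exchanges them. The resulting graph is connected, and each vertex meets at most one edge with each label. So it is an even cycle or a path, with alternating labels. The functions $t^r+t^{-r}$ and $\pm T_r(t)$ realise all such labelled graphs, and a cover is determined by its monodromy.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:inter}]
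Take $t$ from Lemma~\ref{lem:two}. Put $t=f(z)$, where $f(z)=z$ in the first case and $f(z)=z+1/z$ in the second. Then $z$ is a local coordinate at the pole $f(0)$ of $x$, and we are in case (D) or (T). The set $f^{-1}(A)$ consists of the $2r$th roots of unity, with $\pm1$ omitted in case (T), and $f$ is unramified on it.

Near $\zeta\in f^{-1}(\alpha)$ we have $x=a+2c\zeta^r\cosh(r\theta)$. Hence $s=\lambda_\zeta\theta+\cdots$ is an odd function of $\theta$, with $\lambda_\zeta^2=2cr^2\zeta^r$. The principal part of $f^*\xi_{\alpha,j}$ at $\zeta$ is therefore even, with leading term $(2j+1)!!\,\lambda_\zeta^{-2j-1}\theta^{-2j-2}d\theta$. Comparing principal parts gives
\begin{equation}\label{eq:pull}
f^*\xi_{\alpha,j}=\sum_{\zeta\in f^{-1}(\alpha)}\Big(\frac{\lambda_\zeta^{-2j-1}}{2^jj!}\,\eta_{\zeta,2j}+\text{a combination of the }\eta_{\zeta,2i}\text{ with }i<j\Big).
\end{equation}
By Proposition~\ref{prop:str}, $N^g_n$ is a quasi-polynomial in the $b_i^2$ of degree at most $3g-3+n$ and period $2r$.

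In case (T) we have $f^{-1}(\alpha)=\{\zeta,1/\zeta\}$ and $\lambda_{1/\zeta}=-\lambda_\zeta$. So in both cases the leading term of (\ref{eq:pull}) contributes $\lambda_\zeta^{-2j-1}\chi_\zeta(b)\,b^{2j}/(2^jj!)$. Now $dy/ds=\zeta y'(\zeta)/\lambda_\zeta$ at $\alpha$, and $\sum(2\beta_i+1)=3(2g-2+n)$. Thus $\alpha$ contributes to $v_\beta$ with the factor $(\lambda_\zeta^2\zeta y'(\zeta))^{2-2g-n}$, which is the stated formula. The functions $\prod_i\chi_\zeta(b_i)$ are linearly independent, so the degree is exactly $3g-3+n$.
\end{proof}

For the converse, the first step is to show that the local coordinate is algebraic. In the next lemma only $dx$ need be meromorphic.

\begin{lemma}\label{lem:f}
Let $n\geq2$ and $k=3g-3+n\geq1$, and suppose $N^g_n$ is a quasi-polynomial.
\begin{itemize}
\item[(a)] $z$ is a local inverse of a holomorphic map $f:\bp^1\to C$, and $Z=f^{-1}(A)$ consists of roots of unity. In particular $C$ is rational.
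\item[(b)] If $N^g_n$ has degree at most $2k$ in $b_1$, then $f$ is unramified on $Z$.
\item[(c)] If $N^g_n$ is a quasi-polynomial in the $b_i^2$, then the local degree $l$ of $f$ at each $\zeta\in Z$ is odd, and there
\[s(\theta)+s(-\theta)=O\big(\theta^{l(2k+2)}\big).\]
\end{itemize}
\end{lemma}

\begin{proof}
Expand $\omega^g_n$ in the products $\prod_{i\geq2}\xi_{\alpha_i,\beta_i}(p_i)$. These are linearly independent, so each coefficient, which is a differential in $p_1$, is a finite linear combination of Taylor coefficients of $\omega^g_n$ in $z_2,\dots,z_n$. Its expansion in $z_1$ therefore inherits the hypotheses on $N^g_n$.

Fix $\alpha\in A$. By Proposition~\ref{prop:str}, the coefficient of $\xi_{\alpha,k}(p_2)\prod_{i>2}\xi_{\alpha,0}(p_i)$ is a non-zero multiple of $\xi_{\alpha,0}$. The coefficient of $\prod_{i\geq2}\xi_{\alpha,0}(p_i)$ is a non-zero multiple of
\[\xi=\xi_{\alpha,k}+\text{a combination of the }\xi_{\alpha',j}\text{ with }j<k.\]
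By Lemma~\ref{lem:dict}, both $\xi_{\alpha,0}$ and $\xi$ are rational differentials in $z$.

(a) Regard $\bc(C)$ and $\bc(z)$ as subfields of the field of meromorphic germs at $o$. Their intersection contains the non-constant function $F=\xi/\xi_{\alpha,0}$. So it is the function field of a curve $C'$, and there is a map $\pi:C\to C'$. The intersection also contains $\xi_{\alpha,0}/dF$, so $\xi_{\alpha,0}$ is pulled back from $C'$.

A pole of order $m$ on $C'$ pulls back to a pole of order $l(m-1)+1$ at every preimage, where $l$ is the local degree. Since $\xi_{\alpha,0}$ has only one pole, of order $2$, the map $\pi$ has degree one. Thus $\bc(C)\subset\bc(z)$, and this inclusion defines $f$. The differential $f^*\xi_{\alpha,0}$ has a pole at every point of $f^{-1}(\alpha)$, so these points are roots of unity.

(b) At $\zeta\in f^{-1}(\alpha)$ the pole of $f^*\xi$ has order $l(2k+1)+1$. By Lemma~\ref{lem:dict} this is at most $2k+2$, so $l=1$.

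(c) Near $\alpha$, $\xi$ is $dG(1/s)$ plus a holomorphic differential, where $G$ is an odd polynomial of degree $2k+1$. By Lemma~\ref{lem:dict}, the principal part of $G(1/s(\theta))$ is odd in $\theta$. Its leading term shows that $l$ is odd. Hence $\tilde s(\theta)=-s(-\theta)$ has the same leading term as $s(\theta)$. The function $G(1/s)-G(1/\tilde s)$ is holomorphic at $\theta=0$, and it equals $s-\tilde s$ times a function with a pole of order exactly $l(2k+2)$.
\end{proof}

The next lemma is the elementary rational case of a result of Bergweiler and Eremenko \cite{BE}.

\begin{lemma}\label{lem:real}
Let $f$ be as in Lemma~\ref{lem:f}(a), and let $|A|\geq3$. Then $C$ has a global coordinate $t$ in which $A\subset\br$ and $f(1/\bar z)=\overline{f(z)}$.
\end{lemma}

\begin{proof}
Place three branch points at $0$, $1$ and $\infty$. All their preimages lie on the unit circle. So $f(z)$ and $\overline{f(1/\bar z)}$ have the same divisor and agree on $f^{-1}(1)$, and hence they are equal. It follows that $A\subset\br\cup\{\infty\}$. A real M\"obius transformation moves $A$ into $\br$.
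\end{proof}

We also need to recognise tensors pulled back by $x$ from a bounded number of Taylor coefficients. By an {\em $m$-vector field} we mean a holomorphic section of the $m$th power of the tangent bundle. On $\bp^1$ these are $\psi(x)\partial_x^m$ with $\psi$ a polynomial of degree at most $2m$, and a non-zero one has exactly $2m$ zeros.

\begin{lemma}\label{lem:desc}
Let $x$ be meromorphic, let $m$ be even, and let $\Psi$ be an $m$-vector field on $C$. Suppose that at every branch point the Taylor series of $\Psi/\partial_s^m$ has no odd terms of degree less than $3m$. Then $\Psi$ is the pull-back by $x$ of an $m$-vector field $\overline\Psi$ on $\bp^1$. At a point $p$ where $x$ has local degree $l$,
\begin{equation}\label{eq:ord}
\ord_p\Psi=l\ord_{x(p)}\overline\Psi-m(l-1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\psi\,\partial_x^m$, with $\psi$ meromorphic on $C$. Near a branch point, $\psi$ is a holomorphic function of $x$ plus $O(s^{4m})$. The operator $d/dx=s^{-1}d/ds$ lowers the order of vanishing by at most $2$. So $d^{2m}\psi/dx^{2m}$ is holomorphic there.

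At a pole of $x$ of order $l$ we have $\ord\psi\geq-m(l+1)\geq-2ml$, and each application of $d/dx$ raises this bound by $l$. Thus $d^{2m}\psi/dx^{2m}$ is holomorphic on all of $C$, and so is constant. Hence $\psi$ is a polynomial in $x$ of degree at most $2m$. Equation (\ref{eq:ord}) is the transformation rule for $m$-vector fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Theorem~\ref{th:main} shows that (i) implies (ii), and (ii) contains (iii) and (iv).

\medskip\noindent\fbox{(iii) $\Rightarrow$ (i)}
Apply Lemma~\ref{lem:f} with $g=0$ and $n\to\infty$. At each $\zeta\in Z$, $s$ is an odd function of $\theta$. So $x\circ f$ is invariant under the reflection $z\mapsto\zeta^2/z$.

After multiplying $z$ by a root of unity we may assume $1\in Z$. Let $r$ be the order of the group generated by the $\zeta^2$ for $\zeta\in Z$. The reflections generate a dihedral group with field of invariants $\bc(u)$, where
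\begin{equation}\label{eq:u}
u=z^r+z^{-r},\qquad u(Z)\subset\{2,-2\}.
\end{equation}
Hence $x\circ f=h(u)$ for a rational function $h$, and every critical value of $x$ is $h(2)$ or $h(-2)$.

\medskip\noindent\fbox{(iv) $\Rightarrow$ (i)}
Suppose that $x$ has at least three critical values. Take $f$ from Lemma~\ref{lem:f}, with $k\geq6$, and let $e=\deg f$. Then $f$ is unramified on $Z$, and Lemma~\ref{lem:real} applies. We will push the rotation field of the $z$-sphere down to $C$ and count zeros.

{\em Step 1.} Write $z=\exp(i\vartheta)$, so that $\partial_\vartheta$ is a holomorphic vector field on $\bp^1$ with simple zeros at $0$ and $\infty$. In any local coordinate $t$ on $C$, let $q_1(t),\dots,q_e(t)$ be the values of $(dt/d\vartheta)^2$ on the local inverses of $f$.

The $q_j$ and their derivatives $q_j'=dq_j/dt$ are locally bounded, even near the points over which $f$ ramifies. Indeed, if $t=w^l$ and $\partial_\vartheta=a(w)\partial_w$, then $q=l^2a^2w^{2l-2}$, and $dq/dt=O(w^{l-2})$ for $l\geq2$. So
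\[Q_1=\sum_jq_j\,\partial_t^2\qquad\text{and}\qquad Q_2=\sum_jq_j^2\,\partial_t^4\]
are a $2$-vector field and a $4$-vector field on $C$.

In the coordinate of Lemma~\ref{lem:real}, all preimages of a real point close to $\alpha\in A$ lie on the unit circle. So the $q_j$ are real and positive there, and $Q_1$ and $Q_2$ do not vanish at $\alpha$. In the coordinate $s$, Lemma~\ref{lem:f}(c) shows that $q_j$ has no odd terms of degree less than $2k+1$, and $2k+1\geq13$. By Lemma~\ref{lem:desc}, $Q_1$ and $Q_2$ are the pull-backs of non-zero fields $\overline Q_1$ and $\overline Q_2$ on $\bp^1$.

{\em Step 2.} We claim that $x:C\to\bp^1$ ramifies over at least four points. Otherwise it ramifies over the three critical values only. Its monodromy group is then generated by three non-trivial involutions with product $1$, so it is the Klein four-group. A transitive abelian group acts regularly, so $x$ is a quotient map for this group. Then $A=\{0,\infty,\pm1,\pm i\}$ in a suitable coordinate. These points do not lie on a circle, contrary to Lemma~\ref{lem:real}.

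By (\ref{eq:ord}), at each point over which $x$ ramifies, $\overline Q_1$ vanishes and $\overline Q_2$ vanishes to order at least two. They have only $4$ and $8$ zeros respectively. Hence $\overline Q_1$ has {\em four simple zeros}, and $Q_2=\gamma Q_1^2$ for a constant $\gamma$.

{\em Step 3.} Put $Q=\sum q_j$. In any local coordinate we have $\sum q_j^2=\gamma Q^2$, and so $\sum q_jq_j'=\gamma QQ'$. It follows that
\[U:=Q^2\sum_j\big((q_j/Q)'\big)^2=\sum_j(q_j')^2-\gamma(Q')^2.\]
The first expression shows that $U\partial_t^2$ is independent of the coordinate, and the second shows that it is holomorphic. In the coordinate $s$ we have $q_j'=O(s)$. So the $2$-vector field $U\partial_t^2$ has a double zero at each of at least three branch points, and therefore $U=0$.

On a real interval around a branch point, $U$ is a sum of squares of real numbers. Hence each $q_j/Q$ is constant. By analytic continuation, $f^*Q_1$ is a non-zero constant multiple of $\partial_\vartheta^2$. Since $f$ is unramified at $0$, $Q_1$ has a double zero at $o=f(0)$. Now (\ref{eq:ord}) reads $2=l\ord_{x(o)}\overline Q_1-2(l-1)$, so $\overline Q_1$ has a double zero at $x(o)$. This contradicts Step 2.
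\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
If $dx$ has the stated form, then its zeros are among those of $dX$, with the same local involutions. So in the coordinate which Theorem~\ref{th:main} gives for $X$, $s$ is odd in $\theta$. The proof of that theorem then gives (ii), and hence (iii).

Assume (iii). As in the proof of Theorem~\ref{th:conv}, $s$ is odd in $\theta$ at each $\zeta\in Z$, and we have the function $u$ of (\ref{eq:u}). Let $L\subset\bc(C)$ be the field of functions which are even in $s$ at every branch point. Near each $\zeta$, the reflection $z\mapsto\zeta^2/z$ covers $s\mapsto-s$ and preserves $u$. So the polynomial
\[\Pi(w;t)=\prod_{f(z)=t}\big(w-u(z)\big)\]
has coefficients in $L$. They are not all constant, so $L=\bc(X)$ for some $X$, by L\"uroth's theorem.

Since $dx/dX\in L$, $dx$ is the pull-back by $X$ of a differential on $\bp^1$. That differential has no zeros. Indeed, a zero would pull back to a zero of $dx$, and $X$ ramifies at each zero of $dx$, so this zero would not be simple. After a M\"obius change of $X$ we therefore have $dx=dX$ or $dx=c\,dX/X$. Theorem~\ref{th:conv} settles the first case, so assume the second. Over $\bc^*$ the ramification of $X$ is then simple, and it occurs exactly at $A$.

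The function $X\circ f$ is invariant under the reflections, so $X\circ f=h\circ u$ with $h$ rational of some degree $\mu$. Replacing $X$ by $1/X$ if necessary, assume $h(\infty)\neq0$. The polynomial $\Pi(w;t)$ depends on $t$ only through $X(t)$, and it vanishes at $(w,t)=(u(z),f(z))$. So it vanishes along the whole curve $X(t)=h(w)$. Hence $z\mapsto(f(z),u(z))$ maps {\em onto} this curve. Let $l_0$ and $l_\infty$ be the largest local degrees of $X$ over $0$ and $\infty$. As $u$ is a Galois cover, surjectivity gives two facts.
\begin{itemize}
\item If $v\in X(A)$, then $h^{-1}(v)\subset\{2,-2\}$.
\item $h\circ u$ has local degree at least $l_0$ at every point over $0$, and at least $l_\infty$ at every point over $\infty$.
\end{itemize}

If $X(A)$ has two elements, then $h$ is totally ramified at $\pm2$, and so is unramified elsewhere. Then $h\circ u$ is unramified over $0$, so $l_0=1$ and $X$ is as required.

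Otherwise $X(A)=\{v\}$. If $l_0\leq2$ or $l_\infty\leq2$, then $X$ or $1/X$ is as required. Suppose that both are at least $3$. The map $h\circ u$ has degree $2r\mu$, so by Riemann-Hurwitz it has at least $2r\mu+2$ points over $\{0,v,\infty\}$. It has at most $2r$ points over $v$, and at most $2r\mu/3$ over each of $0$ and $\infty$. Hence $\mu\leq2$.

Over finite points $u$ ramifies only above $\pm2$, with local degree $2$. So $l_0\geq3$ forces $\mu=2$, with $h$ having a double zero at one of $\pm2$. Then $h-v$ has a double zero at the other, and $X\circ f$ has local degree $4$ on $Z$. But by Lemma~\ref{lem:f}(c) this degree is twice an odd number, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plain}]
The condition is necessary by Lemma~\ref{lem:f}(a). It is sufficient by Proposition~\ref{prop:str} and Lemma~\ref{lem:dict}, applied to each $f^*\xi_{\alpha,j}$. Lemma~\ref{lem:real} provides the circle.

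(a) If $o=f(0)$ is not on the circle, then $f(\infty)=\overline{f(0)}\neq f(0)$. The function $t\mapsto\prod_{f(z)=t}z$ has a simple zero at $f(0)$, a simple pole at $f(\infty)$, and no other zeros or poles. So it is a global coordinate, and its values on $A$ are roots of unity.

(b) We use a theorem of Beukers and Smyth \cite{BS}. A curve in $(\bc^*)^2$ whose Newton polygon has area $V$ contains at most $22V$ points with both coordinates roots of unity, unless it has a component $z^iw^j=\epsilon$ with $\epsilon$ a root of unity and $\gcd(i,j)=1$.

Let $e=\deg f$, and consider the reduced curve $f(z)=f(w)$ of bidegree $(e,e)$. Parametrising a component $z^iw^j=\epsilon$ and comparing degrees gives $|i|=|j|=1$. Since $f$ is injective near $0$, the only component $w=\epsilon z$ is the diagonal. There is at most one component $w=\epsilon/z$, because two of them would compose to a non-trivial rotation. So the number $\kappa$ of these components is $1$ or $2$. If $e=\kappa$ we are done.

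Suppose $e>\kappa$. The remaining components form a curve of bidegree $(e-\kappa,e-\kappa)$. With $n_\alpha=|f^{-1}(\alpha)|$, it contains at least $\sum_\alpha n_\alpha(n_\alpha-\kappa)$ points whose coordinates are roots of unity. We have
\[n_\alpha(n_\alpha-\kappa)\geq e(e-\kappa)-(e-n_\alpha)(2e-1-\kappa),\]
and $\sum(e-n_\alpha)\leq2e-2$ by Riemann-Hurwitz. Therefore
\[|A|\,e(e-\kappa)\leq22(e-\kappa)^2+(2e-2)(2e-1-\kappa).\]
The right hand side is $26(e-1)^2$ for $\kappa=1$ and $26e^2-98e+94$ for $\kappa=2$. In both cases it is less than $26e(e-\kappa)$, so $|A|\leq25$.
\end{proof}

\section{Variations and integrality}\label{sec:int}

We prove Theorem~\ref{th:int} using a recursion in $n$ that has no denominators. It generalises the string equations of \cite{NS}, and for $r=1$ it is related to the recursions of \cite[\S3]{BGM}. The recursion differentiates the curve, so we work with the family
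\[z\frac{dx}{dz}=P=\sum_{0<|j|\leq r}P_jz^j,\qquad z\frac{dy}{dz}=Y=\sum_{|j|\leq M}Y_jz^j.\]
Let $\cR_0=\bz[P_j,Y_j,1/(P_rP_{-r})]$. The $\cR_0$-module $\cR_0[z,z^{-1}]/(P)$ is free, with basis $z^j$ for $-r<j\leq r$. Let $\Delta$ be the determinant of multiplication by $Y$ on it, and put $\cR=\cR_0[1/\Delta]$.

We regard $N^g_n(b_1,\dots,b_n)$ as a function of the $P_j$ and $Y_j$, on the open set where $P_rP_{-r}\Delta\neq0$ and $P$ has simple zeros. For each integer $b$ there is a unique
\[E_b=\sum_{-r<j\leq r}E_{b,j}z^j,\quad E_{b,j}\in\cR,\qquad\text{such that}\qquad E_bY\equiv z^{-b}\pmod P.\]

We need the variational formula of Eynard and Orantin \cite[Theorem 5.1]{EO}, which in our setting reads as follows. Let $\delta x$ and $\delta y$ be first order variations at fixed $z$, preserving the orders of the poles of $x$, such that
\[\delta x\,dy-\delta y\,dx=\Res_{w=0}\Lambda(w)B(z,w).\]
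Then the variation of $\omega^g_n$, with the $x(z_i)$ held fixed, is $\Res_{w=0}\Lambda(w)\,\omega^g_{n+1}(w,z_S)$.

\begin{prop}\label{prop:rec}
For $0<b\leq M$ there are a derivation $\delta$ of $\cR$ and elements $c_1,c_2,\dots$ of $\cR$ such that, for $2g-2+n>0$,
\[N^g_{n+1}(b,b_S)=\delta N^g_n(b_S)-\sum_{j=1}^n\sum_{i=1}^{b_j-1}c_{b_j-i}\;i\,N^g_n(b_S)|_{b_j=i}.\]
\end{prop}

\begin{proof}
Put $\delta x=E_b$ and $\delta y=(E_bY-z^{-b})/P$. Both are Laurent polynomials over $\cR$, and the exponents of $\delta y$ lie between $1-M$ and $M$. So the equations $\delta P=z\,d(\delta x)/dz$ and $\delta Y=z\,d(\delta y)/dz$ define a derivation of $\cR$. By construction,
\[\delta x\,dy-\delta y\,dx=z^{-b-1}dz=\Res_{w=0}\frac{w^{-b}}{b}B(z,w).\]
The variational formula therefore applies. When $Y_0\neq0$ the function $y$ contains a logarithm. The formula still holds, because it involves only finitely many derivatives of $y$ at the branch points, so that $y$ can be replaced by a polynomial with the same derivatives.

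The residue $\Res_{w=0}(w^{-b}/b)\,\omega^g_{n+1}$ has coefficients $N^g_{n+1}(b,b_S)$. Holding $x$ fixed moves $z$ by $-zE_b/P$, and $E_b/P=\sum_{i>0}c_iz^i$ with $c_i\in\cR$. The recursion follows on comparing coefficients in (\ref{eq:expand}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Proposition~\ref{prop:str} gives
\[\omega^0_3=\sum_\alpha\Res_{z=\alpha}\frac{B(z,z_1)B(z,z_2)B(z,z_3)}{dx\,dy}.\]
With $|b|=b_1+b_2+b_3$, it follows that
\[N^0_3(b_1,b_2,b_3)=\sum_\alpha\Res_{z=\alpha}\frac{z^{-|b|}}{PY}\frac{dz}{z}=\sum_\alpha\Res_{z=\alpha}\frac{E_{|b|}}{P}\frac{dz}{z}=\frac{E_{|b|,r}}{P_r}\in\cR,\]
since the only other pole of the last differential is at $\infty$. By Proposition~\ref{prop:rec} and induction on $n$, $N^0_n(b_S)\in\cR$ whenever all $b_i\leq M$.

Now take $M$ large, and specialise to $P=z^r-z^{-r}$ and $Y=zy'$. By hypothesis $\Delta$ becomes a unit of $R$, so $\cR$ is mapped into $R$.
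\end{proof}

Corollary~\ref{cor:int} is the case $R=\bz$, since $y'=z^{m-1}$ and $y'=z^{-1}$ are units of $\bz[z,z^{-1}]$.

\section{Examples}\label{sec:ex}

\subsection{\fbox{$x=(z^r+z^{-r})/r$} Monomials}
Let $y=z^m/m$, where $m=0$ stands for $y=\ln z$. Near $\zeta$, the coefficient of $d(z_0^b)$ in the kernel $K$ is
\[-\frac{\zeta^{-b-m-r}}{4\,d\theta}\cdot\frac{m\sinh b\theta}{b\sinh m\theta\,\sinh r\theta}.\]
Taking residues and summing over $\zeta^{2r}=1$ gives Table~\ref{tab:mon}. There $|b|=\sum b_i$, and $\|j\|$ is the distance from $j$ to $2r\bz$. Each $N^g_n$ vanishes outside the stated residue class. Setting $r=1$ recovers the corresponding entries in the tables of \cite{NS}.

\begin{table}[h]
\caption{$x=(z^r+z^{-r})/r$,\quad $y=z^m/m$}\label{tab:mon}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|c|c|c||}
\hline\hline
{\bf g}&{\bf n}&$|b|$ mod $2r$&$N^g_n(b_1,\dots,b_n)$\\ \hline
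0&3&$r-m$&$1$\\ \hline
1&1&$r-m$&$\frac1{48}(b_1^2-m^2-r^2-2)$\\ \hline
0&4&$-2m$&$\frac1{4r}\big(\sum_{i=1}^4b_i^2-m^2-\sum_{2\leq i<j\leq4}\|b_i+b_j+m\|^2\big)$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{\fbox{$x=T_r(t)/r$} Verlinde numbers}
Let $y=t=z+1/z$, and suppose $b_i\equiv r-1-\lambda_i$ modulo $2r$ with $0\leq\lambda_i\leq r-2$. Theorem~\ref{th:inter} becomes
\[v_\beta=\frac{(-1)^{g-1}V_g(\lambda)\langle\tau_\beta\rangle}{(4r)^{3g-3+n}\beta!},\qquad V_g(\lambda)=\Big(\frac r2\Big)^{g-1}\sum_{j=1}^{r-1}\frac{\prod_i\sin\big(\pi j(\lambda_i+1)/r\big)}{\sin^{2g-2+n}(\pi j/r)}.\]
Here $V_g(\lambda)$ is the Verlinde number of $SU(2)$ at level $r-2$. In particular, $-N^0_3$ gives the fusion rules.

\subsection{Curves with no polynomial representation}
Suppose $C$ has positive genus, as for a matrix model with two or more cuts. By Lemma~\ref{lem:f}, no $N^g_n$ with $n\geq2$ and $3g-3+n\geq1$ is a quasi-polynomial, in any local coordinate.

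For the Lambert curve $x=\ln t-t$, the differential $dx$ has both a residue and a double pole. By Theorem~\ref{th:log}, no local coordinate makes all its $N^0_n$ quasi-polynomials in the $b_i^2$.

\subsection{The constants}
Let
\[x=\Big(\frac{z^2-z+1}{z^2-7z+1}\Big)^2,\qquad y=z.\]
The branch points are $\pm1$ and $\exp(\pm\pi i/3)$, and there are three critical values, $1/25$, $1/9$ and $0$. At $\pm1$ the function $s$ is odd in $\theta$. At the other two points $z+1/z=1\pm i\sqrt3\,\theta+\theta^2/2+\cdots$, which gives $s=\lambda\theta+O(\theta^3)$. So every $\xi_{\alpha,0}$ and $\xi_{\alpha,1}$ has an even principal part, and $N^0_4$ is a quasi-polynomial in the $b_i^2$ of degree one. Thus $6$ cannot be replaced by $1$ in Theorem~\ref{th:conv}(iv).

Seven diagonals of the regular $30$-gon with vertices at the $30$th roots of unity pass through a common point $w_0\neq0$ \cite{PR}. The involution $z\mapsto(w_0-z)/(1-\bar w_0z)$ exchanges the two ends of each. Let $t=f(z)$ be its quotient map, chosen so that $f(0)=\infty$. Let $x$ be a polynomial in $t$ whose branch points are the seven images of the ends, and let $y=t$. All $N^g_n$ are then quasi-polynomials, but neither $z$ nor any $z+\epsilon/z$ is a global coordinate. Thus $26$ cannot be replaced by $7$ in Theorem~\ref{th:plain}(b).

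\end{document}
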